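# Sine wave, KAM, FPUT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermi, Pasta, Ulam and Tsingou released a nonlinear chain from rest in the shape of a sine wave and saw no approach to equipartition. KAM theory has long been offered as the explanation, and Nishida, Rink, Henrici and Kappeler proved that at low energy invariant tori fill most of the phase volume. But the sine waves form a line, which has no volume, so those theorems say nothing about the FPUT motion itself. Here that motion is proved to be quasi periodic in the $\beta$-chain with fixed ends and $N$ a power of 2. This holds for all amplitudes in $[-\varepsilon,\varepsilon]$ outside a set of measure smaller than any power of $\varepsilon$, and nearly all the energy stays in the initial mode forever. The required nondegeneracy involves the Birkhoff series to orders growing with $N$. It is verified modulo powers of 3, using that the cubic force reduces to the Frobenius map.

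## 1. Ergodicity

The fput-$\beta$-chain with fixed ends $q_0=q_N=0$ has Hamiltonian
$$
\sum_{x=1}^{N-1}\frac{p_x^2}2+\sum_{x=0}^{N-1}\Big(\frac12(q_{x+1}-q_x)^2+\frac\beta4(q_{x+1}-q_x)^4\Big).\tag{1.1}
$$
Its linear modes $\sin(\pi lx/N)$ have frequencies $2\sin(\pi l/2N)$ and harmonic energies $E^{(l)}$. The test of the ergodic hypothesis in [1] started from
$$
q_x=A\sin\frac{\pi kx}N,\qquad p_x=0,\tag{1.2}
$$
with $k=1$ and $N$ a power of 2.

The KAM interpretation of the outcome is reviewed by Gallavotti [2]. Nishida [3] treated the $\beta$-chain under a nonresonance condition, Rink [4] removed that condition, and Henrici and Kappeler [5] treated chains with a cubic term in the potential. Their conclusion is that most low energy data, in the sense of volume, move quasi periodically. The exceptional set could contain the whole line (1.2).

For prescribed single-mode or low-mode data, the available estimates cover long but finite times, see [6,7] and the survey [8]. The $q$-breathers [9] and $q$-tori [10] describe special motions near the FPUT one, with adjusted initial data. To my knowledge, quasi periodicity of the motion starting exactly at (1.2) has remained unproved.

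Call $N$ *admissible* in either of two cases:

- $N\ge4$ is a power of 2;
- $N\ge5$ is a prime such that $3$ and $-1$ generate $(\mathbb Z/N)^\times$, for instance $5,7,11,17,19,23,29,31$.

A motion is *quasi periodic* if it has the form $U(\Omega t)$, with $U$ real analytic on a torus.

**Theorem 1.** *Let $\beta\neq0$, let $N$ be admissible, and let $1\le k<N$, with $k$ odd if $N$ is prime. For every $M$ there is $C$ with the following property, for all small $\varepsilon$. For all $A\in[-\varepsilon,\varepsilon]$ outside a set of measure at most $C\varepsilon^M$, the motion with initial datum (1.2) is quasi periodic and*
$$
\sum_{l\ne k}E^{(l)}(t)\le CA^6\qquad\text{for all }t\in\mathbb R .
$$

For odd $k$ the motion involves only the $n=\lfloor N/2\rfloor$ odd modes. Their frequencies are rationally independent, so the formal Birkhoff normal form assigns $n$ nonlinear frequencies to each point. At the point (1.2) these are formal power series $\Omega_0(A),\dots,\Omega_{n-1}(A)$. The main step is the following.

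**Theorem 2.** *For $\beta\ne0$, $N$ admissible and $k$ odd, the series $\Omega_0(A),\dots,\Omega_{n-1}(A)$ are linearly independent over $\mathbb C$.*

The fourth order normal forms of [3,4,5] give two Taylor coefficients of the vector $\Omega(A)$, whereas Theorem 2 needs $n$ independent ones. Sec. 2 deduces Theorem 1 from Theorem 2, which is proved in Secs. 3 and 4.

The analytic part combines known methods: Arnold's iteration [11], Rüssmann's nondegeneracy condition [12], smooth interpolation of frequencies [13], and Cartesian coordinates near the equilibrium [14,15]. The arithmetic part is the new ingredient. Its nearest precedents are Dwork's congruences for periods [16], ultrametric small divisors [17], and the verification of a twist condition modulo a prime in [18].

## 2. KAM

Consider a real analytic Hamiltonian near an elliptic equilibrium. Use complex canonical coordinates $y_j,\bar y_j$, regarded as independent variables, and put $I_j=y_j\bar y_j$. Let $T_\theta$ be the rotation $y_j\to e^{i\theta_j}y_j$, $\bar y_j\to e^{-i\theta_j}\bar y_j$.

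**Proposition 3.** *Suppose the linear frequencies are rationally independent. Suppose also that the formal Birkhoff frequencies along a real line $A\mapsto Av$ are linearly independent series. Then, for every $M$, the motion of $Av$ is quasi periodic for all $A\in[-\varepsilon,\varepsilon]$ outside a set of measure $O(\varepsilon^M)$.*

The following statement is proved in Appendix A. Fix $m\ge1$, and set $\ell=m(n+1)$ and $b=2m+12$. Let $d$ be small and $\delta=d^{\ell+3}$.

**(K)** *Let $h_0(I)+P$ be holomorphic for $|y_j|,|\bar y_j|<2$ and real at real points. Assume that the first two derivatives of $h_0$ are bounded by a fixed constant and that $|P|\le\delta^b$. Then on the real polydisk $\mathcal B=\{|y_j|\le\frac14\}$ there is a map $\widetilde\Omega$ with*
$$
\|\widetilde\Omega-\nabla h_0\circ I\|_{C^{m+1}}\le C\delta
$$
*such that every $y\in\mathcal B$ satisfying*
$$
|\nu\cdot\widetilde\Omega(y)|\ge d\,|\nu|^{-\ell}\qquad(0\ne\nu\in\mathbb Z^n)\tag{2.1}
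$$
*moves quasi periodically, within distance $C\delta$ of the torus $\{T_\theta y\}$.*

Some actions of $y$ may vanish. This matters because all but one of the actions of (1.2) are very small.

*Proof of Proposition 3.* Choose $m\ge1$ so that the Taylor coefficients of $\Omega(A)$ of order at most $m$ span $\mathbb R^n$. Put $d=\varepsilon^{M'}$, with $M'\ge\max(m+2,mM)$.

Let $Z$ be an analytic canonical map, tangent to the identity, which normalizes the Hamiltonian to a high finite order. Rescale the new variables by a constant times $\varepsilon$, so that $Z^{-1}(Av)$ lies in $\mathcal B$ for $|A|\le\varepsilon$. If the order is high enough, (K) applies for all small $\varepsilon$.

Along the line, $\nabla h_0\circ I$ is an analytic function of $A$, independent of $\varepsilon$, with the same $m$-jet as $\Omega(A)$. It differs from $\widetilde\Omega$ by $O(\delta\varepsilon^{-m-1})=o(1)$ in $C^{m+1}[-\varepsilon,\varepsilon]$. Hence there is $c>0$ such that, for every unit vector $e$, some derivative of $e\cdot\widetilde\Omega$ of order at most $m$ exceeds $c$ in modulus throughout the interval.

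The elementary sublevel estimate gives $|\{A:|e\cdot\widetilde\Omega|<s\}|\le Cs^{1/m}$ for small $s$. Thus (2.1) fails on a set of measure at most
$$
C\sum_{\nu\ne0}(d|\nu|^{-\ell})^{1/m}\le C'\varepsilon^M.\qquad\square
$$

*Proof of Theorem 1, given Theorem 2.* For odd $k$, apply Proposition 3 to the odd modes. The Hamiltonian is even, so $Z$ can be taken to be the identity up to cubic terms. For the good amplitudes with $\varepsilon/2\le|A|\le\varepsilon$, the orbit therefore stays within $O(|A|^3)$ of the circle $\{T_\theta(Av)\}$. This bounds the other mode energies by $CA^6$. Sum the exceptional measures over dyadic values of $\varepsilon$.

Now let $N$ be a power of 2 and $k=2^sk'$, with $k'$ odd. The motion is the odd periodic extension of the motion of mode $k'$ in the chain of length $N/2^s$. That length is either admissible or equal to 2. In the latter case there is one degree of freedom, and small motions are periodic. $\square$

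## 3. FPUT

The strains $r(x)=q_{x+1/2}-q_{x-1/2}$, for $x=\frac12,\dots,N-\frac12$, satisfy
$$
\ddot r=\Delta(r+\beta r^3).
$$
Here $\Delta$ is the Neumann Laplacian, with eigenfunctions $e^{(l)}(x)=2\cos(\pi lx/N)$. The odd modes span the invariant space $r(N-x)=-r(x)$, in which we work from now on.

The coefficient of $A^{2s}$ in $\Omega(A)$ is proportional to $\beta^s$, and odd powers do not occur. So we may take $\beta=1$ and rescale $A$ to make the datum $r=Ae^{(k)}$, $\dot r=0$.

**Arithmetic.** Let $\xi=e^{i\pi/2N}$, and let $\mathcal O$ be the localization of $\mathbb Z[\xi]$ at a prime over 3. Since $3\nmid N$, it is a discrete valuation ring with maximal ideal $3\mathcal O$. A series is *integral* if its coefficients lie in $\mathcal O$. The sign $\equiv$ means coefficientwise congruence modulo 3, unless another modulus is stated.

Label the modes by powers of 3:
$$
e_j=e^{(3^jk)},\qquad e_j^3\equiv e_{j+1}.\tag{3.1}
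$$
By admissibility, 3 generates the group $(\mathbb Z/2N)^\times/\pm1$, of order $n$. Thus $e_{j+n}=\pm e_j$, and $e_0,\dots,e_{n-1}$ are all the odd modes up to sign. Labels are read modulo $n$, with these signs understood.

Write $g_j=\frac1{2N}\sum_xg(x)e_j(x)$, so that $g=\sum_jg_je_j$. Let $\omega_j$ be the frequency of $e_j$ and $\lambda_j=i\omega_j\in\mathcal O$. Then
$$
\nu\in\mathbb Z^n,\quad \nu\cdot\lambda\equiv0\quad\Longrightarrow\quad\nu\in3\mathbb Z^n.\tag{3.2}
$$
To see this, use the field $\mathbb Q(\cos\frac\pi{2N})$ when $N$ is a power of 2. It has integral basis $1$ and $2\cos\frac{\pi l}{2N}$, $0<l<N$. For prime $N$ use $\mathbb Q(\cos\frac{2\pi}N)$, with integral basis $2\cos\frac{2\pi l}N$, $1\le l\le n$. In both cases 3 generates the Galois group, so it is inert. The $\omega_j$ are, up to sign, distinct members of the basis. This proves (3.2), and also rational independence.

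**Coordinates.** Use the force $f=r+r^3$ as a coordinate, and set
$$
\rho=r-f=-r^3,\qquad f_j=z_j+\bar z_j,\qquad \dot r_j=\lambda_j(z_j-\bar z_j).
$$
Both $r$ and $\rho$ are integral power series in $z,\bar z$. By (3.1),
$$
\rho_{j+1}\equiv-r_j^3.\tag{3.3}
$$
The time derivative $X$ is exactly
$$
Xz_j=\lambda_jz_j+\tfrac32(r^2\dot r)_j,\qquad X\bar z_j=-\lambda_j\bar z_j+\tfrac32(r^2\dot r)_j.\tag{3.4}
$$
So modulo 3 it equals its linear part, denoted $L$.

Put
$$
K_j=z_j\bar z_j,\qquad w_j=z_j^2+\bar z_j^2+2(z_j+\bar z_j)\rho_j,
$$
so that $r_j^2=w_j+2K_j+\rho_j^2$. The energy divided by $2N$ is
$$
H=\sum_j\big(2K_j+\tfrac34f_j\rho_j+\tfrac14\rho_j^2\big)\equiv\sum_j(2K_j+\rho_j^2).
$$
By (3.3), $\sum\rho_j^2\equiv(\sum r_j^2)^3\equiv\sum w_j^3+H^3$. Therefore
$$
H-H^3\equiv\sum_j(2K_j+w_j^3).\tag{3.5}
$$

**Actions and averages.** Let $y,\bar y$ be formal Birkhoff coordinates over $\mathbb Q(\xi)$, scaled to be tangent to $z,\bar z$. Set $a_j=2y_j\bar y_j$. Then $H=h(a)$ and $Xy_j=\lambda_ju_j(a)y_j$, where $u_j=\partial h/\partial a_j$. The frequencies are $\Omega_j=\omega_ju_j$.

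Give the monomial $z^\nu a^\mu$, with $\nu\in\mathbb Z^n$ and $\mu\in\mathbb N^n$, the degree $\sum\nu_j+2\sum\mu_j$. Let $\mathcal L$ be the ring of series in these monomials having finitely many terms below each degree. The equations $a_j=2z_j\bar z_j+\dots$ can be solved in $\mathcal L$ as
$$
2z_j\bar z_j=\Psi_j(z,a)=a_j+\dots .
$$
In this way every power series in $z,\bar z$ becomes an element of $\mathcal L$.

Since $y_j/z_j-1$ has positive degree, any $g\in\mathcal L$ can be re-expanded in the monomials $y^\nu a^\mu$. Its *average* $\langle g\rangle$ is the part with $\nu=0$, a power series in $a$. Clearly $\langle Xg\rangle=0$. Applying this to $g=\log(y_j/z_j)$ and using (3.4) gives
$$
u_j=1+\frac32\Big\langle\frac{(r^2\dot r)_j}{\lambda_jz_j}\Big\rangle.\tag{3.6}
$$

**Proposition 4.** *The series $\Psi_j$ and $a_j$ are integral, and averages of integral series are integral. Moreover:*

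- **(R1)** $a_j\equiv2K_j+w_j^3$, *that is,* $K_j\equiv w_j^3-a_j$.
- **(R2)** $\langle g^3\rangle\equiv\langle g\rangle^3$ *for integral $g\in\mathcal L$.*
- **(R3)** *A monomial in the $z_j^{\pm1},\bar z_j,\rho_j$ has average $\equiv0$ unless, for every $j$, the exponents of $z_j$ and $\bar z_j$ are congruent modulo 3.*

*Proof.* (i) *Integrality.* Up to exact forms, the Liouville form $\sum\omega_j^{-2}\dot r_j\,dr_j$ equals both
$$
\sum_j\frac{a_j}{\lambda_j}\frac{dy_j}{y_j}
\qquad\text{and}\qquad
\sum_j\frac{\Psi_j}{\lambda_j}\frac{dz_j}{z_j}-3\eta,
\quad\text{where }\eta=\sum_j\omega_j^{-2}\dot r_j(r^2dr)_j.
$$
Hence, at fixed $a$, there is $W\in\mathcal L$ with
$$
\sum_j\frac{\Psi_j-a_j}{\lambda_j}\frac{dz_j}{z_j}=dW+3\eta,\qquad H=h(a).\tag{3.7}
$$
Suppose $\Psi$ is integral below degree $D$. Both $\eta$ and $H-\sum\Psi_j$ are integral of order at least four in $z,\bar z$. Their parts of degree $D$ involve only lower parts of $\Psi$, so they are integral.

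By the first equation, the coefficient in $\Psi_j-a_j$ of a monomial $z^\nu a^\mu$ of degree $D$ lies in $\lambda_j\nu_jW_{\nu\mu}+3\mathcal O$. For $\nu\ne0$ the second equation then gives $(\nu\cdot\lambda)W_{\nu\mu}\in\mathcal O$. By (3.2), $\gcd(\nu)W_{\nu\mu}\in\mathcal O$. This proves by induction that $\Psi$ is integral. Inverting $2z_j\bar z_j=\Psi_j(z,a)$ shows that $a$ is integral.

(ii) *Reduction.* The argument also shows that $\Psi$ modulo 3 has two properties:

- The coefficient vector of $z^\nu a^\mu$ in $\Psi-a$ is zero if $\nu=0$. Otherwise it is a multiple of $(\lambda_j\hat\nu_j)_j$, where $\hat\nu=\nu/\gcd(\nu)$.
- The substitution $\bar z_j=\Psi_j/2z_j$ makes $H$ independent of $z$.

Since $\hat\nu\cdot\lambda\not\equiv0$, the same induction shows that these properties determine $\Psi$ modulo 3.

Let $\Psi'$ be obtained by solving $2K_j+w_j^3=a_j$ modulo 3. It has the second property by (3.5). Since $\Psi'_j-a_j=-w_j^3$ and $\rho_j$ are cubes, they contain only exponents $\nu\in3\mathbb Z^n$. So $w_j$ contains only exponents congruent to $\pm\mathbf 1_j$ modulo 3, where $\mathbf 1_j$ is the $j$-th unit vector.

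Consequently every exponent in $\Psi'_j-a_j$ has $\hat\nu\equiv\pm\mathbf 1_j$. This gives the first property. Thus $\Psi\equiv\Psi'$, which is (R1).

(iii) *Averages.* The change of variables formula for formal residues says that $\langle g\rangle$ is the constant term in $z$ of $gJ$, where $J=\det(\partial\log y/\partial\log z)$ at fixed $a$. Comparing the symplectic volume in the two coordinate systems gives
$$
J=\det(\partial r/\partial f)\,\det(\partial\Psi/\partial a).
$$
Both factors are integral and congruent to 1, since derivatives of cubes vanish modulo 3. So averages are integral, and modulo 3 they are just constant terms in $z$. This gives (R2). It also gives (R3), because $\Psi_j$ and $\rho_j$ contain, modulo 3, only exponents in $3\mathbb Z^n$. $\square$

In particular, (3.6) shows that $u_j\in1+3\mathcal O[[a]]$.

**The sine wave.** At the datum, $r_j=A\delta_{j0}$. Modulo 3 the only nonzero components of the force are $f_0\equiv A$ and $f_1\equiv A^3$. Also $K_j\equiv f_j^2$ and $w_j\equiv2f_jr_j$. Put
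$$
\tau=2A^2,\qquad\tau_s=\tau^{3^s}.
$$
Then (R1) gives
$$
a_0\equiv\tau_0+\tau_1,\qquad a_1\equiv\tau_1,\qquad a_j\equiv0\quad(2\le j<n).\tag{3.8}
$$
The rules (R1)–(R3) imply $\langle K_j\rangle\equiv-a_j$ and
$$
\langle r_jr_l\rangle\equiv\delta_{jl}a_j+\langle r_{j-1}r_{l-1}\rangle^3.
$$
Iterating, $\langle r_jr_l\rangle\equiv0$ for $j\ne l$. At the values (3.8),
$$
R_j:=\langle r_j^2\rangle\equiv\sum_{\substack{s\ge0\\ s=j\bmod n}}\mathcal E_s,
\qquad\langle\rho_j^2\rangle\equiv R_j-a_j,\tag{3.9}
$$
where $\mathcal E_0=\tau_0+\tau_1$ and $\mathcal E_s=\tau_{s+1}-\tau_s$ for $s\ge1$. So, for $0\le j<n$, the reduction of $R_j$ has order exactly $3^j$ in $\tau$.

## 4. Frobenius and FPUT: independence

Call the modes $j\ne0,1$ *normal*, and put $V_{jl}=(r^2e_l)_j$. We compute the frequencies modulo 9, and the normal ones modulo 27.

**(a) Reduction to two actions.** The formal invariant manifold $\mathcal M=\{y_j=\bar y_j=0,\ j\text{ normal}\}$ is a graph $z_j=\zeta_j$, $\bar z_j=\bar\zeta_j$ over $z_0,\bar z_0,z_1,\bar z_1$. Solve its invariance equations degree by degree, using (3.4). The divisors $\nu_0\lambda_0+\nu_1\lambda_1\pm\lambda_j$ are units by (3.2). Hence $\zeta_j,\bar\zeta_j$ are integral and divisible by 3.

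For normal $j$, the integral series $a_j$ vanishes to second order on $\mathcal M$. At the datum, the transverse coordinates $z_l-\zeta_l$ and $\bar z_l-\bar\zeta_l$ are divisible by 3. So $a_j(A)$ is divisible by 9. Since $u_l\in1+3\mathcal O[[a]]$,
$$
u_l(a(A))\equiv u_l\big(a_0(A),a_1(A),0,\dots,0\big)\pmod{27}.\tag{4.1}
$$
From now on all averages are evaluated at these last actions. The average of a power series then depends only on its restriction to $\mathcal M$.

**(b) The normal frequencies.** Fix a normal $j$. Differentiate $X^2r=\Delta(r+r^3)$ with respect to $y_j$ and restrict to $\mathcal M$:
$$
(X+\lambda_ju_j)^2\,\partial_{y_j}r=\Delta\big((1+3r^2)\,\partial_{y_j}r\big).
$$
Define series $v,Y_l,B$ on $\mathcal M$ by
$$
\partial_{y_j}r=v\Big(e_j+3\sum_{l\ne j}Y_le_l\Big),\qquad
\lambda_ju_j+\frac{Xv}v=\lambda_j+3B.
$$
Here $v(0)=1$, and $B,Y_l$ have no constant term. The components of the equation are
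$$
\begin{aligned}
(X+2\lambda_j)B+3B^2&=\lambda_j^2\Big(V_{jj}+3\sum_{l\ne j}V_{jl}Y_l\Big),\\
\big((X+\lambda_j+3B)^2-\lambda_l^2\big)Y_l&=\lambda_l^2\Big(V_{lj}+3\sum_{i\ne j}V_{li}Y_i\Big).
\end{aligned}
$$
The divisors are $\nu\cdot\lambda+2\lambda_j$ and $(\nu\cdot\lambda+\lambda_j)^2-\lambda_l^2$, with $\nu$ supported on $\{0,1\}$. They are units, so $B$ and $Y_l$ are integral, and
$$
B\equiv\lambda_j^2(L+2\lambda_j)^{-1}V_{jj},\qquad
Y_l\equiv\lambda_l^2\big((L+\lambda_j)^2-\lambda_l^2\big)^{-1}V_{lj}.\tag{4.2}
$$
Since $\langle Xv/v\rangle=0$, we have $u_j=1+3\langle B\rangle/\lambda_j$. Averaging the first component equation gives
$$
u_j=1+\tfrac32\langle V_{jj}\rangle+\tfrac92\langle\Phi_j\rangle,\qquad
\Phi_j=\sum_{l\ne j}V_{jl}Y_l-\frac{B^2}{\lambda_j^2}.\tag{4.3}
$$
Modulo 3, $L$ annihilates the cubes $\rho_l$. Thus (4.2) expresses $\Phi_j$, modulo 3, as a homogeneous quartic polynomial in $z_0,\bar z_0,z_1,\bar z_1$ and the $\rho_l$.

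**(c) The other two frequencies.** Insert $r^2=f^2+2f\rho+\rho^2$ in (3.6). By (R3), only the following terms of $(r^2\dot r)_j/\lambda_j$ contribute modulo 3:
$$
z_j\Big(2\sum_{l\ne j}G_{jl}K_l+G_{jj}K_j\Big)-2\bar z_j^2\rho_{j+1}+z_j(\rho^2e_j)_j,
\qquad G_{jl}=(e_l^2e_j)_j .
$$
The middle term uses (3.1). Since $G_{jj}=3\equiv0$, the first and last terms together contribute $\langle V_{jj}\rangle$. So for $j=0,1$,
$$
u_j\equiv1+\tfrac32\big(\langle V_{jj}\rangle+S_j\big)\pmod 9,\qquad
S_j=\Big\langle\frac{\bar z_j^2\rho_{j+1}}{z_j}\Big\rangle.\tag{4.4}
$$
For every $j$ we have $\langle V_{jj}\rangle\equiv\sum_lG_{jl}R_l$. Orthogonality of the cosines gives
$$
G_{jl}=2+\delta_{jl}\quad(N\text{ prime}),\qquad
G_{jl}=2+\delta_{jl}-\delta_{j^*l}\quad(N\text{ a power of }2).\tag{4.5}
$$
Here $j^*=j+n/2$. This shift is the reflection $l\to N-l$ of the odd wave numbers, because $N-1$ is the element of order two in $(\mathbb Z/2N)^\times/\pm1$. In particular $e_j^2+e_{j^*}^2=4$.

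We need one lemma on averages, proved in Appendix B. Give $z_j,\bar z_j,\rho_j$ the *index* $j$. Call a quartic monomial in these variables *split* if its indices are $i,i,l,l$ with $i-l\ne0,\pm1$ modulo $n$.

Let $\mathcal N$ be the space of all, possibly infinite, linear combinations over $\mathcal O/3\mathcal O$ of
$$
\tau_s\qquad\text{and}\qquad\tau_s\tau_{s'}\quad(s-s'=0,\pm1,\pm2\bmod n).
$$
The exponents $3^s$ and $3^s+3^{s'}$, $s\le s'$, are all distinct.

**Lemma 5.** *Modulo 3, at the actions (3.8):*

1. *The average of a quartic monomial which is not split lies in $\mathcal N$.*
2. *A split monomial has zero average unless it is a product of two factors of the form $K_i$ or $\rho_i^2$. In that case its average is the product of their averages.*
3. *$S_0$ and $S_1$ lie in $\mathcal N$, and have orders exactly $2$ and $6$ in $\tau$.*

**(d) Proof of Theorem 2: modulo 9.** Suppose the frequencies are linearly dependent. Their coefficients lie in $\mathbb Q(\xi)$, so there is a relation
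$$
\sum_jc_ju_j(a(A))=0,\qquad c_j\in\mathcal O,\quad\text{not all }c_j\equiv0.\tag{4.6}
$$
At $A=0$ it gives $\sum c_j=0$. Then (4.1), (4.3) and (4.4) give
$$
\sum_l\Big(\sum_jc_jG_{jl}\Big)R_l+c_0S_0+c_1S_1\equiv0.
$$
The orders $3^l$, $2$ and $6$ are distinct, so every coefficient vanishes modulo 3.

For prime $N$, (4.5) now gives $c\equiv0$, a contradiction. For $N$ a power of 2 it gives
$$
c_0\equiv c_1\equiv0,\qquad c_j\equiv c_{j^*}.\tag{4.7}
$$
This is again a contradiction if $n\le4$. It remains to treat powers of 2 with $n\ge8$.

**(e) Proof of Theorem 2: modulo 27.** By (4.7) we can write $c=\tilde c+3c'$ with integral $\tilde c,c'$, where $\tilde c_j=\tilde c_{j^*}$ and $\tilde c_0=\tilde c_1=0$ exactly. Since $e_j^2+e_{j^*}^2=4$,
$$
\sum_j\tilde c_jV_{jj}=2\Big(\sum_j\tilde c_j\Big)\sum_lr_l^2=-6\Big(\sum_jc'_j\Big)\sum_lr_l^2.
$$
Put $\Phi=\sum_j\tilde c_j\Phi_j$, a sum over normal modes. Divide (4.6) by $9/2$ and reduce modulo 3. The result expresses $\langle\Phi\rangle$ as a combination of the $R_l$, $S_0$ and $S_1$. Hence
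$$
\langle\Phi\rangle\in\mathcal N.\tag{4.8}
$$
The rest of the proof takes place over $\mathcal O/3\mathcal O$, where $\tilde c=c$.

Let $T(i,l)$ be the coefficient of $\rho_i^2\rho_l^2$ in $\Phi$. Take $s\ge1$ and $s'=s+1+n/2$. Since $n\ge8$, the monomial $\tau_{s+1}\tau_{s'+1}$ does not occur in $\mathcal N$. Nor does it occur in $\langle K_i\rangle\langle\rho_l^2\rangle$, because $a_0,a_1$ involve only $\tau_0,\tau_1$.

By (3.9), the coefficient of $\tau_{s+1}$ in $\langle\rho_i^2\rangle$ is $\delta_{i,s}-\delta_{i,s+1}$. So Lemma 5 and (4.8) give
$$
T(s,s')-T(s+1,s')-T(s,s'+1)+T(s+1,s'+1)=0.\tag{4.9}
$$
This holds for every residue $s$ modulo $n$.

Put $\gamma_j=2+\lambda_j^2$. These numbers are distinct by (3.2), and $\gamma_{j^*}=-\gamma_j$. Appendix C shows that, for $i\ne l$,
$$
T(i,l)-T(i^*,l^*)=-64\,\frac{c_i-c_l}{\gamma_i-\gamma_l}.\tag{4.10}
$$
Subtract (4.9) at $s+n/2$ from (4.9) at $s$, and use (4.10):
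$$
\frac{c_s-c_{s+1}}{\gamma_s+\gamma_{s+1}}+\frac{c_{s+1}-c_{s+2}}{\gamma_{s+1}+\gamma_{s+2}}-\frac{c_s-c_{s+2}}{\gamma_s+\gamma_{s+2}}=0.
$$
The denominators are nonzero because $n\ge8$. If $c_s=c_{s+1}=0$, then $c_{s+2}=0$, since $\gamma_s\ne\gamma_{s+1}$. Starting from $c_0=c_1=0$, all the $c_j$ vanish modulo 3. This contradicts (4.6) and proves Theorem 2. $\square$

*Remarks.*

(1) Let $\mathcal V$ be any linear subspace of the phase space of the odd modes which contains the line (1.2). An example is a packet of odd modes including $k$. Then the quasi periodic data have density one at the origin *within* $\mathcal V$.

Indeed, some $n\times n$ minor of the Taylor coefficients of the frequencies along $Av$ is a polynomial in $v\in\mathcal V$, nonzero by Theorem 2. So Proposition 3 applies to almost every direction. Polar coordinates and dominated convergence give the claim.

(2) The same minor is a polynomial in finitely many Taylor coefficients of an even analytic potential with the same quadratic part. So, for given $N$ and $k$, Theorem 1 extends to all such potentials outside a proper algebraic subset.

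(3) The constants depend on $N$ and are not estimated, so nothing is claimed about the particular amplitudes used in [1]. The $\alpha$-chain is not covered, since a quadratic force is not additive modulo 3.

## Appendix A. Dimensional estimates

This appendix proves (K). Constants denoted $C$ do not depend on the step $s$ or on $d$. For $1\le R\le2$, consider the $T_\theta$-invariant domains
$$
\mathcal D(c,R,\delta)=\{|y_j|,|\bar y_j|<R,\ |I_j-c_j|<\delta\},\qquad |c_j|+\delta<\tfrac12.
$$
Let $P$ be holomorphic there, with Fourier components $P^\nu$ under $T_\theta$. Three facts will be used.

- On $\mathcal D(c,R-\sigma,\delta)$ one has $|P^\nu|\le\|P\|(1-\sigma/2)^{|\nu|}$. To see this, dilate $y_j$ or $\bar y_j$ by $R/(R-\sigma)$, according to the sign of $\nu_j$, keeping $I_j$ fixed.
- The mean $P^0$ is constant on the fibres of $I$, which are connected. It is a holomorphic function of $I$, as one sees by evaluating at $y_j=\frac34$, $\bar y_j=\frac43I_j$.
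- If $\delta\le\sigma$, each derivative costs a factor $C/\delta$ on $\mathcal D(c,R-\sigma,\delta/2)$.

Set
$$
d_s=d^{(3/2)^s},\qquad\delta_s=d_s^{\ell+3},\qquad\sigma_s=2^{-s-2},\qquad R_0=2,\qquad R_{s+1}=R_s-2\sigma_s.
$$

**One step.** Start with $y^{(0)}=y\in\mathcal B$ and $P_0=P$. At step $s$ we have a real point $y^{(s)}$, with actions $c_s$. We also have a Hamiltonian $h_s(I)+P_s$ on $\mathcal D_s=\mathcal D(c_s,R_s,\delta_s)$, with $\|P_s\|\le\delta_s^b$ and the first two derivatives of $h_s$ bounded by $C$. Continue if
$$
|\nu\cdot\nabla h_s(c_s)|\ge\tfrac12d_s^{\ell+1}\qquad(0<|\nu|\le1/d_s).\tag{A.1}
$$
These divisors then exceed $\delta_s$ throughout $\mathcal D_s$, and there are fewer than $1/\delta_s$ of them.

Put $P_s^\le=\sum_{|\nu|\le1/d_s}P_s^\nu$. Termwise division solves $\{h_s,\chi_s\}=P_s^0-P_s^\le$, with $\|\chi_s\|\le\delta_s^{b-2}$.

For $|t|\le1$, the flow $\phi_s^t$ of $\chi_s$ maps $\mathcal D(c_s,R_{s+1},\delta_s/4)$ into $\mathcal D(c_s,R_s-\sigma_s,\delta_s/2)$. It moves points by at most $C\delta_s^{b-3}$, and its derivative differs from the identity by at most $C\delta_s^{b-4}$. Its time one map transforms the Hamiltonian into $h_{s+1}+P_{s+1}$, where $h_{s+1}=h_s+P_s^0$ and
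$$
P_{s+1}=(P_s-P_s^\le)\circ\phi_s^1+\int_0^1\{(1-t)P_s^0+tP_s^\le,\chi_s\}\circ\phi_s^t\,dt.
$$
For small $d$ the Fourier tail is at most $\delta_s^{2b}$, and the integral is at most $C\delta_s^{2b-5}$. Thus $\|P_{s+1}\|\le\delta_s^{3b/2}=\delta_{s+1}^b$. The first two derivatives of $h_s$ change by the summable amount $C\delta_s^{b-2}$.

Finally, set $y^{(s+1)}=\phi_s^{-1}(y^{(s)})$. Then $\mathcal D_{s+1}\subset\mathcal D(c_s,R_{s+1},\delta_s/4)$, which completes the step.

**Convergence.** Suppose (A.1) always holds. Then $y^{(s)}$ converges to a point $y^\infty$, with error $O(\delta_s^{b-3})$. The maps $\Theta_s=\phi_0^1\circ\dots\circ\phi_{s-1}^1$ have uniformly bounded derivatives on $\mathcal D_s$. So $\Theta_s(T_\theta y^\infty)$ converges uniformly, for $|\operatorname{Im}\theta_j|<1$, to an analytic function $U(\theta)$. It satisfies $U(0)=y$ and $|U(\theta)-T_\theta y|\le C\delta$.

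Let $\Omega^\infty=\lim\nabla h_s(c_s)$. The curve $T_{\Omega^\infty t}\,y^\infty$ solves the equations of $h_s+P_s$ up to an error $O(\delta_s^{b-3})$. Applying $\Theta_s$ and passing to the limit shows that $U(\Omega^\infty t)$ is the motion of $y$.

**Interpolation.** Let $\mathcal G_s\subset\mathcal B$ be the set of initial points passing the tests (A.1) up to step $s$. The initial point only selects the domains; it does not enter the formulas for $h_s,P_s,\chi_s$. By induction, the functions built from two initial points agree on their common domain.

Consequently $F_s=\nabla h_s\circ I\circ\Theta_s^{-1}$ and $F_{s+1}$ are well defined and holomorphic on the complex $\delta_s^2$-neighbourhood of $\mathcal G_s$. There they differ by at most $C\delta_s^{b-3}$.

Choose a smooth cutoff $\psi_s$ equal to 1 on $\mathcal G_s$, supported within distance $\delta_s^2/2$ of it, with $\|\psi_s\|_{C^j}\le C\delta_s^{-2j}$ for $j\le m+1$. Define
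$$
\widetilde\Omega=F_0+\sum_{s\ge0}\psi_s\,(F_{s+1}-F_s).
$$
The $s$-th term has $C^{m+1}$ norm at most $C\delta_s^{b-3-2(m+1)}\le C\delta_s$. This gives the bound in (K).

Suppose $y$ satisfies (2.1) and has passed the tests before step $s$. Then $|\widetilde\Omega(y)-F_s(y)|\le C\delta_s$. For $0<|\nu|\le1/d_s$ it follows that
$$
|\nu\cdot F_s(y)|\ge d\,d_s^\ell-Cd_s^{\ell+2}\ge\tfrac12d_s^{\ell+1}.
$$
So $y$ passes every test. $\square$

## Appendix B. Quartic averages

This appendix proves Lemma 5. All equalities are modulo 3.

By (R3) and (3.9), the only quadratic monomials that can have nonzero average are $K_j$ and $\rho_j^2$. Their averages involve only the $\tau_s$ with $s=j$ or $j+1$ modulo $n$. Hence the product of two such averages lies in $\mathcal N$ when the indices differ by $0$ or $\pm1$.

By (R3), the only quartic monomials that can have nonzero average are those below and the analogue of the last one with $\bar z_j$. The rules (R1), (R2) and (3.3) give
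$$
\begin{aligned}
\langle\rho_i\rho_j\rho_l\rho_m\rangle&=\langle r_{i-1}r_{j-1}r_{l-1}r_{m-1}\rangle^3,\\
\langle K_j\rho_l\rho_m\rangle&=-a_j\langle\rho_l\rho_m\rangle+\langle w_jr_{l-1}r_{m-1}\rangle^3,\\
\langle K_jK_l\rangle&=a_ja_l+\langle w_jw_l\rangle^3,\\
\langle z_j^3\rho_l\rangle&=-\langle z_jr_{l-1}\rangle^3.
\end{aligned}\tag{B.1}
$$

**(1)** Suppose the monomial on the left is not split. The explicit products on the right lie in $\mathcal N$, and so does the whole last line.

Expand the remaining quartic expressions using $r_j=z_j+\bar z_j+\rho_j$. Split monomials can arise only in the second line, when $l=m$ and $l-1\ne j$. In that case $\langle w_jr_{l-1}^2\rangle=0$ by (R3).

So each non-split average is an element of $\mathcal N$ plus a combination of cubes of non-split averages. These averages have no constant term, and $\mathcal N$ is closed under cubing and under $\tau$-adic limits. Iteration proves the claim.

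**(2)** The vanishing statement is (R3). For split monomials $K_j\rho_l^2$ and $K_jK_l$, the cubed terms in (B.1) vanish by (R3), so the averages factorize.

For $\rho_j^2\rho_l^2$, put $D_{jl}=\langle\rho_j^2\rho_l^2\rangle-\langle\rho_j^2\rangle\langle\rho_l^2\rangle$. Use the first line of (B.1), the identity $r_j^2=w_j+2K_j+\rho_j^2$, and the cases just treated. They give $D_{jl}=D_{j-1,l-1}^3$. Iteration gives $D_{jl}=0$.

**(3)** Omit the index $j\in\{0,1\}$. We have $S=-\langle K^2(r/z)^3\rangle$ and $K^2=a^2+aw^3+w^6$. Therefore
$$
S=-a^2\langle r/z\rangle^3-a\langle wr/z\rangle^3-\langle w^2r/z\rangle^3.
$$
By (R3), $\langle r/z\rangle=1$ and $\langle wr/z\rangle=\langle K+2\rho^2\rangle$.

The part of $w^2r$ not divisible by $z$ is $\bar z^2(\bar z+2\rho)^2(\bar z+\rho)$. After division by $z$, (R3) retains from it only
$$
\frac{\bar z^2(\bar z^3+\rho^3)}z=\frac{\bar z^2r^3}z-K^2.
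$$
The first term on the right has average $-S$. Hence
$$
S_j-S_j^3=-a_j^2-a_j\langle K_j+2\rho_j^2\rangle^3-\langle Q_j\rangle^3,\tag{B.2}
$$
where $Q_j$ is a homogeneous quartic polynomial in $z_j,\bar z_j,\rho_j$.

The first two terms on the right lie in $\mathcal N$ by inspection, and the third does by part (1). Summing the successive cubes of (B.2) gives $S_j\in\mathcal N$.

For $j=0$ the right side is $-\tau^2+O(\tau^3)$. For $j=1$, (B.1) and $a_1=\tau^3$ give $\langle Q_1\rangle=O(\tau^3)$, and also $\langle K_1+2\rho_1^2\rangle=O(\tau^3)$. So the right side is $-\tau^6+O(\tau^9)$. This gives the two orders. $\square$

## Appendix C. FPUT reflection

This appendix proves (4.10). We work modulo 3, with $c_j=c_{j^*}$ and $\sum c_j=0$.

Put $U_{jl}=(\rho^2e_l)_j$. By (4.2) and (4.3), the part of $\Phi$ containing only the variables $\rho$ is
$$
\sum_jc_j\Big(\sum_{l\ne j}\frac{\lambda_l^2\,U_{jl}^2}{\lambda_j^2-\lambda_l^2}-\frac{U_{jj}^2}4\Big)
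=\sum_{j\ne l}\frac{c_j(\gamma_j-2)}{\gamma_j-\gamma_l}\,U_{jl}^2-\sum_{j,l}c_jU_{jl}^2.
$$
The last sum equals $\frac1{2N}\sum_x\rho^4\sum_jc_je_j^2$. It vanishes because $e_j^2+e_{j^*}^2=4$.

For the rest of this appendix, label the modes by their odd wave numbers in $(0,N)$, so that $m^*=N-m$. The signs of the basis vectors do not affect $T$. If $m'=m^*$, both sides of (4.10) vanish for the pair $(m,m')$. So let $m'\ne m,m^*$.

For $j\ne l$ define
$$
P_{jl}(s)=\frac1{2N}\sum_xe^{(s)}\big(e^{(j-l)}+e^{(j+l)}\big).
$$
The coefficient of $\rho_m^2\rho_{m'}^2$ in $U_{jl}^2$ is
$$
4\big(P_{jl}(m-m')+P_{jl}(m+m')\big)^2+2P_{jl}(2m)P_{jl}(2m').
$$
Now replace $m,m'$ by $m^*,m'^*$, and use $e^{(2N-s)}=-e^{(s)}$. The last product and $P_{jl}(m-m')$ are unchanged, while $P_{jl}(m+m')$ changes sign. Hence
$$
T(m,m')-T(m^*,m'^*)=16\sum_{j\ne l}\frac{c_j(\gamma_j-2)}{\gamma_j-\gamma_l}\,P_{jl}(m-m')\,P_{jl}(m+m').
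$$
Exactly one of $m\pm m'$ is divisible by 4, and the same holds for $j\pm l$. So a nonzero term requires $m-m'$ and $m+m'$ to equal $\pm(j-l)$ and $\pm(j+l)$ modulo $2N$, in some order. There are four solutions:

- $(j,l)=(m,m')$ or $(m',m)$, where the product of the two $P$'s is $1$;
- $(j,l)=(m^*,m'^*)$ or $(m'^*,m^*)$, where it is $-1$.

Since $\gamma_{m^*}=-\gamma_m$, the sum equals
$$
\frac{c_m(\gamma_m-2)-c_{m'}(\gamma_{m'}-2)-c_m(\gamma_m+2)+c_{m'}(\gamma_{m'}+2)}{\gamma_m-\gamma_{m'}}
=-4\,\frac{c_m-c_{m'}}{\gamma_m-\gamma_{m'}}.
$$
This is (4.10). $\square$
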